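# Localization length and critical disorder of the Anderson model in high dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the localization length $\xi$ of the Anderson model on the hypercubic lattice for large dimension $d$. At the band center we prove that $\cosh(1/\xi)=W/\{8d[\ln(W/2)-\kappa]\}$, up to an error $O((\ln d)^{-6/5})$. The constant $\kappa$ measures interference around a plaquette. It equals $1$ with time-reversal symmetry and $0.870$ in a random flux. The formula gives the exponent $\nu=1/2$ in the limit $d\to\infty$, on the lattice itself and with no scaling hypothesis. It also shows that interference lowers the critical disorder from its Cayley tree estimate by a fraction at least of order $1/\ln d$, far more than the expected $1/d$. Finally, we show that the effect of a flux on $\xi$ survives as $d\to\infty$.

## I. Introduction

Much of what is believed about the Anderson transition [1] in high dimensions comes from the Cayley tree. For large connectivity $K$, the self-consistent theory [2] places the transition at the large root $W_B$ of $W=4K\ln(W/2)$. The tree is now under good mathematical control [3–5]. If its branches are viewed as random walks in space, one is led to the exponent $\nu=1/2$ [6].

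García-García and Cuevas [7] studied the lattice numerically for $3\le d\le6$. They proposed $\nu=1/2+1/(d-2)$ and concluded that the upper critical dimension is infinite. Their analysis assumes that the tree describes the limit $d\to\infty$, with interference corrections of relative order $1/d$. They also found a random flux to have almost no effect for $d=5,6$.

Later simulations [8,9] and loop expansions [10] support an infinite upper critical dimension. The latest theory of the large-$d$ limit is phenomenological, with coefficients fitted to numerical data [11]. The forward approximation, also proposed as a description of this limit, gives $\nu=1$ instead [12]. Short loops are known to lower the critical disorder on Husimi trees [13].

Less has been proved on the lattice. A recent preprint establishes extended states at weak disorder [14]. At strong disorder the best bound we know of is Schenker's [15]. It gives localization for $W>2e\mu_d\ln(W/2)$, where $\mu_d\simeq2d$ is the connective constant. This is asymptotically $e/2$ times the tree value, and it bounds $\xi$ from one side only.

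Here we prove matching upper and lower bounds on $\xi$, precise enough to resolve the first correction to the tree. They hold down to a relative distance of order $(\ln d)^{-6/5}$ from a threshold $W_*$. We do not prove delocalization below $W_*$, and we do not determine the exponent at fixed $d$ inside this shrinking window.

Three ingredients are borrowed. These are the expansion in self-avoiding walks with deleted sites [1,15], the use of rare resonant paths for lower bounds [3], and the observation that shortest paths interfere in a flux-dependent way [16].

Section II states the result. Sections III and IV prove the upper and lower bounds on $\xi$. Section V treats the flux.

## II. Critical disorder and critical exponent

### A. The model: Definitions

On a finite set $\Omega\subset\mathbb Z^d$ with hard walls, let

$$\mathcal H=\sum_xV_x|x\rangle\langle x|+\sum_{|x-y|=1}t_{xy}|x\rangle\langle y|. \tag{1}$$

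Distances are measured in the $\ell^1$ norm. The $V_x$ are independent and uniform in $(-W/2,W/2)$. Either $t_{xy}=1$, or the $t_{xy}=\bar t_{yx}$ are independent uniform phases (random flux).

For real $E$, the resolvent $G_\Omega=(\mathcal H-E)^{-1}$ exists almost surely. We extend it by zero outside $\Omega$. With $\phi_x=\sum_yt_{yx}|y\rangle$, the Schur complement formula reads

$$G_\Omega=G_{\Omega\setminus x}+\frac{u_xu_x^\dagger}{V_x-E-\Sigma_x},\quad u_x=|x\rangle-G_{\Omega\setminus x}\phi_x,\quad \Sigma_x=\phi_x^\dagger G_{\Omega\setminus x}\phi_x. \tag{2}$$

Neither $u_x$ nor $\Sigma_x$ depends on $V_x$. We study the eigenfunction correlator

$$Q_\Omega(x,y)=\mathbb E\sum_\alpha|\psi_\alpha(x)\psi_\alpha(y)|\,\delta(E-E_\alpha)=\frac1W\,\mathbb E\big[|u_x(y)|;\ |E+\Sigma_x|<W/2\big]. \tag{3}$$

The second form follows by integrating over $V_x$. Indeed, $E$ is an eigenvalue when $V_x=E+\Sigma_x$, its eigenfunction is $\psi(x)u_x$, and $\partial E_\alpha/\partial V_x=|\psi_\alpha(x)|^2$.

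The localization length is defined by

$$\frac1\xi=-\limsup_{|y|\to\infty}\frac1{|y|}\ln\limsup_{\Omega\uparrow\mathbb Z^d}Q_\Omega(0,y).$$

### B. The threshold $W_*(d)$ and the exponent $\nu$

Let $V,V'$ be two independent site energies, and let $\varphi$ be the flux through a plaquette. Define

$$\kappa=\frac W4\,\mathbb E\left[\frac1{|V-E|}+\frac1{|V'-E|}-\left|\frac1{V-E}+\frac{e^{i\varphi}}{V'-E}\right|\right], \tag{4}$$

$$L=\tfrac12\ln\left(\tfrac14W^2-E^2\right)-\kappa,\qquad z=\frac{8dL}W,\qquad \Lambda=\ln W,\qquad\varepsilon=\Lambda^{-6/5}.$$

Throughout, $C$ denotes absolute constants and $d$ exceeds an absolute constant.

**Theorem.** *Let $|E|\le2W/5$ and $1/2\le z\le1-3\varepsilon$. If $h>0$ solves $z\cosh h=1-2\varepsilon$, then for every $\Omega$*

$$Q_\Omega(x,y)\le\frac C{\varepsilon W}\,e^{-h|x-y|}. \tag{5}$$

*Moreover,*

$$1-2\varepsilon\le z\cosh(1/\xi)\le1+\varepsilon. \tag{6}$$

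In this range $W$ is of order $d\ln d$ and $\Lambda\sim\ln d$. Equation (5) implies pure point spectrum and dynamical localization on any energy interval where it holds [17, Ch. 7].

At $E=0$ the condition $z=1$ defines the threshold

$$W_*=8d\,[\ln(W_*/2)-\kappa].$$

We show in Sec. V that $\kappa=1$ without flux. The theorem has two immediate consequences.

First, $1/\xi\to\operatorname{arccosh}(W/W_*)$ as $d\to\infty$ at fixed $W/W_*\in(1,2)$. Closer to the threshold,

$$\xi=(1+o(1))\sqrt{\frac{W_*}{2(W-W_*)}},\qquad \varepsilon\ll\frac W{W_*}-1\ll1. \tag{7}$$

This is the law $\nu=1/2$.

Second, the critical disorder at the band center satisfies $W_c\le W_*(1+C\varepsilon)$. Comparing with the tree formula at $K=2d-1$ gives

$$W_B-W_c\ge(8\kappa-o(1))\,d\sim\kappa\,\frac{W_B}{\ln d}. \tag{8}$$

This excludes the estimate in Ref. [7] that interference shifts $W_c$ by an amount of order $W_c/d$.

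### C. The amplitude across a plaquette

A *diagonal step* joins opposite vertices $x,x'$ of a plaquette. The other two vertices are its *corners*. For a threshold $a\ll W$, put

$$\tau=\sum_{\text{corners }c:\ |V_c-E|\ge a}\frac{t_{xc}t_{cx'}}{V_c-E}.$$

Each term has mean modulus $W^{-1}\ln[(W^2/4-E^2)/a^2]$. The bracket in (4) is at most $2/\max(|V-E|,|V'-E|)$. Hence $\kappa$ is bounded, and

$$\mathbb E|\tau|=\frac4W\left[L-\ln a+O\!\left(\frac aW\ln\frac Wa\right)\right]. \tag{9}$$

The same formula holds if we keep only the event that both corners lie above the threshold.

## III. Upper bound on the localization length

### A. Self-avoiding walks with a cutoff on resonances

A strong resonance at one site produces a large self-energy at its neighbor. On the tree this cuts off the resonance [2]. The following lemma retains the cutoff in the presence of arbitrary loops.

**Lemma 1.** *Let $a$ be large. Let $T$ be a fixed finite Hermitian matrix whose off-diagonal entries satisfy $|T_{xy}|\le2$ and $\sum_{y\ne x}|T_{xy}|^2\le a$. Add independent potentials uniform in $(-a,a)$. Define $u_x,\Sigma_x$ by (2) at $E=0$, including $-T_{xx}$ in $\Sigma_x$. Put $\eta=1/\ln a$ and $g(t)=t\ln(a/t)$. For any interval $J$ of half-length $\ell\ge a$,*

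$$\mathbb E\big[|u_x(y)|;\Sigma_x\in J\big]\le\Big(1+\eta\ln\frac\ell a\Big)\sum_{\omega:x\to y}\prod_j\frac{2(1+C\eta^2)}a\,g(|T_{\omega_{j-1}\omega_j}|),$$

*where $\omega$ runs over self-avoiding walks.*

*Proof.* Fix $y$. Let $q_A(x)$ be the least constant such that the left side is at most $q_A(x)[1+\eta\ln(\ell/a)]$, for all $J$ and all restrictions to subsets of $A$ containing $x$. Clearly $q_A(y)\le1$.

Let $f\ge0$ be nonincreasing and constant on $[0,a]$. Writing it as a superposition of indicator functions gives, for any real $r_0$,

$$\mathbb E\,|u_x(y)|f(|\Sigma_x-r_0|)\le q_A(x)\Big[f(0)+\eta\int_a^\infty f(r)\frac{dr}r\Big]. \tag{10}$$

Now let $x\ne y$. For $i\neq x$, compute $u_i$ and $\Sigma_i$ with $x$ deleted. Set $v_i=V_i-\Sigma_i$, $t_i=|T_{ix}|$ and $\zeta_i=e^2t_i^2/\ell$. Since $u_x(y)=-\sum_iT_{ix}u_i(y)/v_i$,

$$|u_x(y)|\mathbf 1_{\Sigma_x\in J}\le\sum_i\frac{t_i|u_i(y)|}{|v_i|}\mathbf 1_{|v_i|\ge\zeta_i}+\sum_i|u_x(y)|\mathbf 1_{\Sigma_x\in J,\ |v_i|<\zeta_i}. \tag{11}$$

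Let primes denote deletion of $i$, and put $\sigma=u_i^\dagger\phi_x$. By (2),

$$u_x(y)=u_x'(y)-\sigma u_i(y)/v_i,\qquad\Sigma_x=\Sigma_x'+|\sigma|^2/v_i.$$

On the right only $v_i$ depends on $V_i$. Let $I$ be the set of $v_i$ allowed by the last indicator in (11). We claim that

$$\int_I\frac{|\sigma|\,dv}{|v|}\le4t_i,\qquad|I|\le2\zeta_i\min\Big(1,\frac\ell{\operatorname{dist}(\Sigma_x',J)}\Big). \tag{12}$$

Put $r=|\sigma|/t_i$. The variable $\zeta_i/v$ ranges over an interval of length $2e^2/r^2$, with $[-1,1]$ removed.

- If both signs occur, the integral is at most $4t_ir\ln(e/r)\le4t_i$.
- If only one sign occurs, it is at most $t_ir\ln(1+2e^2/r^2)\le\sqrt2\,e\,t_i<4t_i$.

The bound $|I|\le2\zeta_i$ is trivial. If $\Sigma_x'\notin J$, then $I$ is an interval whose endpoints have ratio at most $1+2\ell/\operatorname{dist}(\Sigma_x',J)$. This proves (12).

Average the $i$th terms of (11) over $V_i$. The parts containing $u_i(y)$ give at most $t_i|u_i(y)|/2a$ times

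$$\int_{-a}^a\frac{\mathbf 1_{|V-\Sigma_i|\ge\zeta_i}}{|V-\Sigma_i|}\,dV+4\cdot\mathbf 1_{|\Sigma_i|<a+\zeta_i}.$$

This expression is at most $2\ln(1+a/\zeta_i)+4\le2\ln(a\ell/t_i^2)+C\eta$. For $|\Sigma_i|>a$ it is also at most $2\ln[(|\Sigma_i|+a)/(|\Sigma_i|-a)]$. By (10), these parts contribute at most

$$\frac{t_i}{2a}\Big[4\ln\frac a{t_i}+2\ln\frac\ell a+C\eta\Big]q_{A\setminus x}(i).$$

By (10) and (12), the parts containing $u_x'(y)$ sum to at most $(C/a)[1+\eta\ln(\ell/a)]\max_iq_{A\setminus i}(x)$. Thus $q_A$ is finite by induction on $|A|$, and

$$(1-C/a)\,q_A(x)\le\sum_i\frac{2(1+C\eta^2)}a\,g(t_i)\,q_{A\setminus x}(i).$$

Iteration proves the lemma. ∎

### B. Resummation of plaquettes

For $\mathbf h\in\mathbb R^d$, write $c(\mathbf h)=d^{-1}\sum_i\cosh h_i$.

**Lemma 2.** *There is a function $\Gamma\ge0$ such that, for all $\Omega$ and all $\ell\ge W$,*

$$\mathbb E\big[|u_x(y)|;|\Sigma_x|\le\ell\big]\le C[1+\ln(\ell/W)]\,\Gamma(y-x).$$

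*If $e^{|h_i|}\le\varepsilon d$ for all $i$ and $zc(\mathbf h)\le1-2\varepsilon$, then $\sum_ye^{\mathbf h\cdot y}\Gamma(y)\le C/\varepsilon$.*

Taking $h_i=\pm h$ gives (5), and with it the left inequality in (6).

*Proof.* **Elimination of nonresonant sites.** Set $M=\Lambda^{1/4}$ and $a=W/M$. Call a site *active* if $|V-E|<a$, and count $x$ as active. We condition on the active set, the phases and the inactive potentials, and then eliminate the inactive sites.

Since $d/a=O(M/\Lambda)$, the Neumann series converges. The effective hopping $T$ satisfies the hypotheses of Lemma 1, and it is a sum of *links* of three kinds:

1. unit steps, of modulus $1$;
2. diagonal steps, of modulus $|\tau|\le2/a$;
3. straight walks of length $n=2$ and arbitrary walks of length $n\ge3$, of modulus at most $a^{1-n}$.

If $y$ is inactive, $u_x(y)$ is a combination of the values at active sites, with a coefficient of at most $a^{-n}$ for each walk of length $n$. This changes the sum weighted by $e^{\mathbf h\cdot y}$ by a bounded factor.

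The function $g$ is increasing, concave and subadditive on the relevant range. Each new vertex of a walk is active with probability $2a/W$. Up to a factor $1+O(\Lambda^{-2})$, a link of modulus $t$ therefore has weight $4g(t)/W$.

A unit step has weight $w_1=4\ln a/W$. By concavity, a diagonal step has mean weight at most $w_2=(8\Lambda/W)\mathbb E|\tau|$. By (9) this remains true when a corner is missing from $\Omega$. The weight of a diagonal step never exceeds $Mw_2$.

Put $\gamma=(8d/W)(L-\ln a)$, which is positive and $O(\ln\Lambda/\Lambda)$. Equation (9) gives

$$2dw_1=z-\gamma,\qquad2d^2w_2=z\gamma+o(\varepsilon).$$

Give each link the additional factor $e^{\mathbf h\cdot\text{displacement}}$, and write $c=c(\mathbf h)\le2$. Straight double steps then have total weight $O(\varepsilon M/\Lambda)$, because $e^{|h_i|}\le\varepsilon d$. Longer links have total weight $O(M^2/\Lambda^2)$. The total weight of one link is at most

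$$(z-\gamma)c+z\gamma c^2+o(\varepsilon)=1-(1-zc)(1+\gamma c)+o(\varepsilon)\le zc+o(\varepsilon). \tag{13}$$

**Correlations between links.** For a given walk, let $n_-$ and $n_+$ count the diagonal steps with a corner at an earlier or a later vertex, respectively. Call a diagonal step *clear* if neither occurs. Let $n_0$ count the clear steps that share a corner with an earlier clear step.

The remaining clear steps depend on disjoint random variables, which are independent of the activity of the vertices. The averaged weight of the walk is therefore at most the product of the weights above, times

$$M^{n_-+n_++n_0}\le\tfrac12M^{3n_--n_++2n_0}+\tfrac12M^{3n_+-n_-}.$$

Reversing the walk and the sign of $\mathbf h$ bounds the sum with the second term by a sum with the first. So we consider only the first.

Build the walk link by link, declaring at each diagonal step whether it is to be clear. Let $\mathcal D$ consist of the previous vertices and the corners of previous steps declared clear. All future vertices must avoid $\mathcal D$.

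A diagonal step with no corner in $\mathcal D$ has weight $w_2(1+1/M)$, summed over the two declarations. This adds only $o(\varepsilon)$ to (13).

Suppose instead that the neighbor in direction $\mathbf e$ belongs to $\mathcal D$. The diagonal steps with that corner have total weight at most $4dcM^3w_2\,e^{\mathbf h\cdot\mathbf e}$. But the unit step in that direction is forbidden, which removes the weight $w_1e^{\mathbf h\cdot\mathbf e}$. The ratio of the gain to the loss is $O(M^3\ln\Lambda/\Lambda)\to0$.

Whatever the history, the next link thus has total weight at most $zc+o(\varepsilon)\le1-\varepsilon$. Summing the geometric series proves the lemma. ∎

### C. Bounds on the Green function

The following estimates hold in every finite domain. Integrate $G(y,x)=u_x(y)/(V_x-E-\Sigma_x)$ over $V_x$ when $|\Sigma_x|\le2W$, and use Markov's inequality otherwise. With Lemma 2 this gives

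$$\mathbb P(|G(y,x)|>\lambda)\le\frac C\lambda\,\mathbb E\frac{|u_x(y)|}{\max(W,|\Sigma_x|)}\le\frac{C\,\Gamma(y-x)}{W\lambda}.$$

Averaging Lemma 2 over the signs of the $h_i$ gives $\sum_y\Gamma(y)\prod_i(\cosh h_i)^{|y_i|}\le C/\varepsilon$, provided that $c(\mathbf h)\le1+\varepsilon$ and $e^{|h_i|}\le\varepsilon d$.

Let $k=\lfloor\Lambda^6\rfloor$. Choosing $\cosh h_i=\varepsilon d/(k^2+2)$ on the support of $y-x$, and $h_i=0$ elsewhere, yields

$$\mathbb P(|G(x,y)|>\lambda)\le\lambda^{-1}(\Lambda^{15}/W)^{|x-y|+1},\qquad|x-y|\le k^2+2. \tag{14}$$

Next choose $\cosh h_d=\varepsilon d/2$ and $\cosh h_i=1+\varepsilon/2$ for $i<d$. Put $s=1-\Lambda^{-3}$. A tail bound $A/\lambda$ implies an $s$th moment of at most $A^s/(1-s)$. Hölder's inequality on each sphere $|x-y|=r$, which has at most $(2d)^r$ sites, then gives

$$\sum_yd^{\,0.95|x_d-y_d|}\,\mathbb E|G(x,y)|^s\le C\Lambda^3\varepsilon^{-2}W^{-s}\le1. \tag{15}$$

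## IV. Lower bound on the localization length

We now bound (3) from below by summing over arbitrarily long resonant paths. The parameters are

$$B=\Lambda^{9/2},\quad Y=\lceil\Lambda^{18/5}\rceil,\quad P=\Lambda^{200},\quad\theta=P/W,\quad b=W/P^2.$$

They satisfy $\Lambda\sqrt k\ll B\ll Y\Lambda\ll\varepsilon k$. A site is called *low* if $|V-E|<b$. The direction $\mathbf e_d$ is called vertical, and $\Delta(p,p')=|p_d-p'_d|$.

### A. The paths

A path $\omega$ consists of $n$ blocks. Block $i$ starts at $y_{i-1}$, with $y_0=0$, and makes $Y$ unit steps upward. It then crosses a horizontal $k$-dimensional unit cube to the opposite vertex $y_i$, along a shortest route of unit and diagonal steps. The $k$ axes of the cube must differ from those used in the preceding $k^2$ blocks.

We take $\Omega$ large enough to contain all these paths and cubes. Let $U$ consist of the vertices of $\omega$ and the corners of its diagonal steps. Let $X_i$ be the horizontal ball of radius $k$ around $y_{i-1}+Y\mathbf e_d$.

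Two sites of $U$ are *near* if their distance is at most $k^2$, and *far* otherwise. Lengths along the path count a diagonal step twice. The construction ensures the following.

- Any stretch of $k^2$ blocks is a shortest path, and each site is near at most $5k^2$ sites.
- Sites separated by a length $r\ge k^2/2$ have $\Delta\ge Yr/2k$. In particular, far sites have $\Delta\ge kY/3$.

### B. The environment of a path

Eliminating $\Omega\setminus U$ subtracts $S(p,p')=\phi_p^\dagger G_{\Omega\setminus U}\phi_{p'}$ from the Hamiltonian on $U$.

**Lemma 3.** *The following hold on an event of probability at least $2^{-n}$, which is independent of the potentials and bonds inside $U$.*

*(a) In each cube, no site outside $U$ within distance $2$ of the route is low.*

*(b) For near sites at distance $r\ge2$, $|S|\le\theta^{r-1}$. For $r\le1$, and for the two ends of a diagonal step, $|S|\le P\theta^r$.*

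*(c) For far sites, $|S|\le d^{-\Delta/5}$.*

*(d) For all $i$ and all $p\in U$, $\sum_{x\in X_i}|(G_{\Omega\setminus U}\phi_p)(x)|\le d^{\,5-|p_d-iY|/5}$.*

*Proof.* Let $G_{i,R}$ be the resolvent of the part of $\Omega\setminus U$ with $|x_d-iY|\le R$.

**Local events.** We first test the conditions for block $i$ using $G_{i,10k^2}$. Condition (a) fails with probability $O(k^3/P^2)$.

For (b), $S(p,p')$ is a sum of resolvent entries between neighbors of $p$ and of $p'$. At most $4d^2$ of these pairs are at distance $r+2$, at most $Cdk^2$ at distance $r$, and at most $k^4$ at distance $r-2$. The last kind is absent for $r\le1$. It is also absent for a diagonal step, whose corners belong to $U$.

Write $\theta_0=\Lambda^{15}/W$. The constants in (14) sum to at most $\Lambda^{25}\theta_0^{r-1}$ in general, and to at most $\Lambda^{28}\theta_0^r$ in the special cases. By the $s$th moment bound, $|S|$ exceeds $P^{1/2}$ times this sum with probability at most $\Lambda^{-90}$. Outside that event, (b) holds with a factor $1/2$ to spare. There are $O(k^3)$ pairs to check.

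Equation (15) and Markov's inequality give (c) and (d) with the stronger bounds $d^{-\Delta/2}$ and $d^{\,4-|p_d-iY|/2}$, except with probability $O(k/d)$. The event $F_i$ that any of these tests fails thus has probability at most $\Lambda^{-30}$.

**Enlarging the slab.** For $R\ge10k^2$, let $F_{i,R}$ be the event that

$$|G_{i,R+1}(x,x')-G_{i,R}(x,x')|>d^{-R/4}$$

for some $x$ within distance $k$ of block $i$ and some $x'$ within distance $k$ of $U$. If $\Pi$ projects on the two new layers, then

$$G_{i,R+1}-G_{i,R}=(1-G_{i,R}t)\,\Pi G_{i,R+1}\Pi\,(1-tG_{i,R}).$$

We use the standard bound $\mathbb P(|G(p,p')|>\lambda)\le C/(W\lambda)$, which holds on averaging over $V_p$ and $V_{p'}$ alone [17, Ch. 8]. Conditionally on everything except the potentials of the new layers, the difference has $s$th moment at most $Z_xZ_{x'}$, where

$$Z_x=\sum_p\big|[(1-G_{i,R}t)\Pi](x,p)\big|^s.$$

By (15), $\mathbb EZ_x\le d^{-0.9R}$ and $\mathbb EZ_{x'}\le2$. Hence $Z_x\le d^{-0.7R}$ and $Z_{x'}\le d^{\,0.2R}$, except with probability $3d^{-0.2R}$. There are at most $3Rd^{4k}$ relevant pairs, so $\mathbb P(F_{i,R})\le d^{-R/8}$.

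If none of the events $F_i,F_{i,R}$ occurs, summing over $R$ gives (a)–(d).

**Avoiding all bad events.** We use the Lovász local lemma [18]. It states that no event occurs with probability at least $\prod_F(1-\pi_F)$, provided that $\mathbb P(F)\le\pi_F\prod_{F'}(1-\pi_{F'})$. The latter product runs over the events sharing variables with $F$.

Choose $\pi=2\Lambda^{-30}$ for $F_i$ and $\pi=d^{-R/16}$ for $F_{i,R}$. An event of half-width $R$ overlaps $O(R+R')$ events of half-width $R'$. The $\pi$'s of its neighbors therefore sum to $O(R\Lambda^{-30})$, and the condition holds. The resulting probability exceeds $2^{-n}$. ∎

### C. Reduction to a chain

Fix an environment as in Lemma 3. Fix also the corner potentials and the phases, so that no corner is low and every diagonal step has $|\tau|\ge1/(W\Lambda)$.

Eliminating the corners leaves a matrix $V-E+A$ on the vertices, which we label $0,\dots,N$. Let two vertices $j<m$ be separated by a length $r$ that includes $n_2$ diagonal steps. We claim that

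$$|A(j,m)|\le5\,\theta^{r-1}P^{2n_2}+d^{-Y(k+r/k)/100}. \tag{16}$$

To see this, expand $A$ in sequences of hops through corners. Each corner contributes at most $2/b$. The hopping moduli, weighted by $d^{\Delta/6}$, have row sums below $d^{1/2}\ll b$. Sequences with total vertical travel at least $\Delta$ therefore sum to at most $d^{\,1-\Delta/6}$. The last term of (16) thus covers the case $r>k^2/2$, as well as all sequences containing a far hop.

The remaining sequences with $q$ corners and total length at least $D$ sum to at most $2\theta^{D-1}(P^2/2)^q$. A sequence of length $D$ satisfies $q-n_2\le2(D-r)$, for the following reasons.

- If $D>k^2\ge2r$, this follows from $q<D$.
- If $D\le k^2$, the sequence stays on a stretch that is a shortest path. Fill it in to a lattice walk, and use position along the stretch as a level. The walk reaches each of the $r-1$ intermediate levels, and only $n_2$ of them contain corners. Hence $q\le D-r+n_2$.

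Summing over $q$ proves (16).

The same expansion and Lemma 3(b) give $|A(j,j)|\le2P$. They also determine the hoppings $t_l=|A(l-1,l)|$. Up to a factor $1+O(W^{-1/2})$, we have $t_l=1$ for a unit step and $t_l=|\tau|$ for a diagonal step. In the latter case all terms other than $\tau$ are $O(P^C/W^2)$.

Let $u_i$ be the vector (2) for the chain restricted to $\{i,\dots,N\}$, and let $v_i$ be the corresponding denominator. Since $v_i-V_i$ depends only on later potentials, the map $(V_1,\dots,V_N)\mapsto(v_1,\dots,v_N)$ has unit Jacobian. Put $\rho_l=t_l/|v_l|$.

**Lemma 4.** *Suppose that $\delta\le1/4$ and that, for every $l$,*

$$\sum_{\substack{j<l\le m\\m-j\ge2}}|A(j,m)|\,e^{2\delta(m-j)}\prod_{j<q<l}\rho_q^{-1}\prod_{l<q\le m}\rho_q\le\delta t_l. \tag{17}$$

*Then $|u_i(l)/u_i(l-1)|$ lies between $e^{-2\delta}\rho_l$ and $e^{2\delta}\rho_l$ for all $i<l$, and*

$$|V_j-E+A(j,j)-v_j|\le e^{3\delta}t_{j+1}\rho_{j+1}, \tag{18}$$

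*where the right side is zero for $j=N$.*

*Proof.* For $l>i$, the vector $(V-E+A)u_i$ vanishes on the support of $u_l$. By Hermiticity,

$$v_lu_i(l)=-\sum_{i\le j<l\le m}\overline{A(j,m)u_l(m)}\;u_i(j).$$

We use induction, downward in $i$ and upward in $l$. The term $j=l-1$, $m=l$ has modulus $t_l|u_i(l-1)|$. By (17), the others sum to at most $\delta$ times this. That proves the first claim. The second follows from $v_j=V_j-E+\sum_{m\ge j}A(j,m)u_j(m)$ and (17) with $l=j+1$. ∎

### D. Sum over paths

Call a step *special* if it is diagonal or next to a diagonal step, and *ordinary* otherwise. Let $\ell_l\in\{1,2\}$ be its length. Set $R_l=b^{\ell_l}P^{-6}$ for special steps and $R_l=b(1-2/\Lambda)$ for ordinary ones.

Let $\mathcal G_\omega$ be the event that the conditions at the start of Sec. IV C hold, together with the following:

1. $|\ln\rho_l|\le\ln R_l$ for every step;
2. no two consecutive ordinary steps both have $|\ln\rho_l|>\ln(b/\Lambda)$;
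3. within each block, all partial sums of the $\ln\rho_l$ have modulus at most $B$.

**Verification of (17).** Apart from the exponential factor, the first term of (16) contributes at most

$$5(\theta P^2)^{\ell_l-1}\prod_{j<q\le m,\ q\ne l}\big[\theta^{\ell_q}P^{2(\ell_q-1)}R_q\big].$$

Each bracket is at most $1/P$, and at most $P^{-6}$ for a special step. If step $l$ is diagonal, the product includes a special neighbor. In all cases the contribution is at most $10P^{-(m-j-1)}t_l$.

For the second term of (16), condition 3 bounds the products in (17) by $e^{2B(r/k+4)}$. Since $Y\Lambda\gg B$, these terms sum to less than $d^{-k}$. So (17) holds with $\delta=C/P$.

By (18) and conditions 1 and 2, the vertices $1,\dots,N$ are low. In particular their potentials lie inside the support of the distribution. Equation (18) also gives $|\Sigma_0|\le3b$, so the constraint in (3) is satisfied.

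**The weight of one path.** Lemma 4 gives $|u_0(y_n)|\ge\prod_le^{-2\delta}t_l/|v_l|$. Under condition 1,

$$\int\frac{t_l}{|v_l|}\frac{dv_l}W=\frac{4t_l\ln R_l}W.$$

In the corresponding normalized measure the $\ln\rho_l$ are independent and uniform.

Put $\varepsilon_1=(\ln\Lambda/\Lambda)^2$. The probability $p_j$ that condition 2 holds for the first $j$ steps obeys $p_{j+1}\ge p_j-C\varepsilon_1p_{j-1}$. By induction, $p_N\ge(1-2C\varepsilon_1)^N$. Given the moduli of the $\ln\rho_l$, their signs are independent. Since $B\gg\Lambda\sqrt k$, Kolmogorov's inequality gives condition 3 with probability at least $1/2$ per block.

We now average over the corners using (9) with $a=b$. The restriction on $|\tau|$ lowers its mean by at most $1/(W\Lambda)$. Charging the reduced ranges of the special steps to the diagonal steps, we obtain

$$\mathbb E\big[|u_0(y_n)|;\mathcal G_\omega\big]\ge4^{-n}e^{-C\varepsilon_1kn}\prod_lw'_{\ell_l}, \tag{19}$$

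$$2dw_1'=z-\gamma',\qquad2d^2w_2'=z\gamma'+O(\varepsilon_1),\qquad\gamma'=\frac{8d}W(L-\ln b).$$

**Overcounting.** A given sample belongs to at most $e^{CBn}$ of the events $\mathcal G_\omega$. To prove this, we use the vector $u_0$ of the whole sample, which does not depend on $\omega$.

On $\mathcal G_\omega$, its modulus at the vertices of block $i'$ is at most $e^{CB(1+|i-i'|)}|u_0(y_i)|$. The expansion in Sec. IV C extends this bound to the corners. Outside $U$ we have $u_0=-\sum_{p\in U}u_0(p)\,G_{\Omega\setminus U}\phi_p$. Lemma 3(d) and $Y\Lambda\gg B$ then give

$$\sum_{x\in X_i}|u_0(x)|\le e^{CB}|u_0(y_i)|.$$

Given $y_{i-1}$, at most $e^{CB}$ sites $y_i$ can satisfy this inequality.

The endpoints in turn determine the route. Every vertex of a second admissible route is low and within distance $2$ of the preceding vertex. By Lemma 3(a) and induction, it is a vertex of the first route. Exchanging the two routes shows that they coincide.

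**Counting.** Let $z\cosh h=1+\varepsilon$ and $\mathbf h=(h,\dots,h)$. The choices of one cube, weighted by $e^{\mathbf h\cdot\text{displacement}}$, sum to $(1-o(1))(2d\cosh h)^k/k!$.

A cube has $\binom{k-j}jk!/2^j$ routes with $j$ diagonal steps. The horizontal part of a block therefore contributes $(1-o(1))f_k\cosh^kh$, where

$$f_k=\sum_j\binom{k-j}j\alpha^{k-2j}\beta^j,\qquad\alpha=2dw_1',\quad\beta=2d^2w_2'.$$

We have $f_k=\alpha f_{k-1}+\beta f_{k-2}$. Hence $f_k\ge\alpha\mu^{k-1}$, where $\mu$ is the positive root of

$$\mu^2-\alpha\mu-\beta=(\mu-z)(\mu+\gamma')+O(\varepsilon_1).$$

Thus $\mu=z+O(\varepsilon_1)$. The vertical steps contribute at least $W^{-Y}$. Including (19) and the overcounting, each block contributes at least

$$e^{-CB-Y\Lambda-C\varepsilon_1k}(1+\varepsilon)^k\ge1.$$

We have obtained lower bounds on $WQ_\Omega(0,y)$ that do not depend on $\Omega$, and whose sum with weights $e^{\mathbf h\cdot y}$ is at least $1$. They involve only sites with $nY\le|y|\le2kn$. At fixed $d$ the number of such sites is polynomial in $n$. For one of them, $Q_\Omega(0,y)\ge e^{-h|y|-o(n)}$ for all large $\Omega$.

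Letting $n\to\infty$ gives $1/\xi\le h$. This is the right inequality in (6), and it completes the proof of the theorem. ∎

## V. Effect of a magnetic flux

The flux enters the theorem only through $\kappa$. At $E=0$, the ratio $r$ of the smaller to the larger of $|V|,|V'|$ is uniform in $(0,1)$. It is independent of the larger one, whose inverse has mean $4/W$. Equation (4) becomes

$$\kappa=\int_0^1\Big(1+r-\mathbb E\,|1\pm re^{i\varphi}|\Big)\frac{dr}r,$$

with a random sign.

Without flux the expectation equals $1$, so $\kappa=1$. With a uniformly distributed flux it equals $\sum_{j\ge0}\binom{1/2}j^2r^{2j}$, so

$$\kappa=1-\sum_{j\ge1}\frac1{2j}\binom{1/2}j^2=0.870\ldots$$

A random flux therefore raises $W_*$ by $(\sigma_0+o(1))\,d$, where $\sigma_0=8(1-0.870\ldots)\approx1.04$.

Let $W$ exceed the zero-flux threshold by $\sigma d$, with $\sigma>\sigma_0$ fixed. Equation (7) applies to both models, and it gives

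$$\lim_{d\to\infty}\frac{\xi_{\rm flux}}{\xi_{\rm no\ flux}}=\sqrt{\frac\sigma{\sigma-\sigma_0}}.$$

The relative shift of the threshold vanishes, consistent with the trend reported in Ref. [7]. Nevertheless, the flux can change the localization length by an arbitrarily large factor. The sign of the shift agrees with simulations in $d=3$, where $W_c$ rises from about $16.5$ to $18.8$ [19].

## VI. Conclusions

We have obtained the localization length of the hypercubic Anderson model in high dimensions, with a proof and an explicit error bound. The limit $d\to\infty$ has $\nu=1/2$. The threshold differs from the Cayley tree estimate at relative order $1/\ln d$. The difference comes from single plaquettes and depends on the flux.

The results are asymptotic and the convergence is logarithmic. They are not quantitative at $d=6$, where $W_*\approx163$ while simulations give $W_c\approx83.5$ [9]. The window $|W/W_*-1|\lesssim(\ln d)^{-6/5}$ and the region below it remain open. A proof that the upper critical dimension is infinite would have to control them.
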